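\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Dimension reduction in Heisenberg groups and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $n$-point subset of the infinite dimensional Heisenberg group embeds with distortion $1+\epsilon$ into a Heisenberg group of dimension $O(\epsilon^{-2}\log^3 n)$. Embeddings that are linear in the horizontal variable require polynomial dimension.

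We then determine which of the infinite dimensional symmetric spaces of $O(p,\infty)$, $U(p,\infty)$ and $Sp(p,\infty)$ admit dimension reduction. For $p=1$, dimension $O(\epsilon^{-2}\log^3 n)$ always suffices. For $p\geq2$, some $n$-point subsets require dimension polynomial in $n$ at every fixed distortion.
\end{abstract}

\maketitle

\section{Introduction}

A map $f$ between metric spaces has distortion at most $D$ if, for some $s>0$,
\begin{equation}\label{distortion}
 s\,d(x,y)\leq d(f(x),f(y))\leq Ds\,d(x,y),\qquad\forall x,y.
\end{equation}
The Johnson--Lindenstrauss lemma \cite{JL} says that any $n$ points of a Hilbert space can be mapped linearly into $\R^k$ with distortion $1+\epsilon$, where $k=O(\epsilon^{-2}\log n)$. The dimension reduction problem asks which other infinite dimensional geometries behave in this way; see the survey \cite{naor}. For normed spaces, many of the answers are negative. The linear statement forces a space to be nearly Hilbertian \cite{JN}, and $n$-point subsets of $\ell_1$ \cite{BC} and of the trace class \cite{NPS} can require polynomial dimension.

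In a curved setting, Benjamini and Makarychev \cite{BM} showed that the Johnson--Lindenstrauss lemma holds in real hyperbolic space (see \cite{DGLLX} for a refinement). This is the simplest of the symmetric spaces
\[
 X_p^k(\K)=U(p,k;\K)/\big(U(p;\K)\times U(k;\K)\big),\qquad \K\in\{\R,\C,\H\},
\]
where $\H$ denotes the quaternions. Their infinite dimensional versions $X_p^\infty(\K)$ have finite rank $p$. Gromov \cite{gromov} proposed the study of such spaces, and Duchesne \cite{duchesne} developed their geometry. To our knowledge, the dimension reduction problem has been open for all of them except $X_1^\infty(\R)$. We decide in every case whether polylogarithmic dimension suffices.

The proof in \cite{BM} applies a random projection to the horospheres, which are Euclidean. The horospheres of complex and quaternionic hyperbolic space are instead Heisenberg groups $\Heis_k(\K)$. Our main theorem concerns these groups, equipped with the Kor\'anyi metric.

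\begin{theorem}\label{heis}
Let $\K\in\{\C,\H\}$ and $\epsilon\in(0,1)$. Every $n$-point subset of $\Heis_\infty(\K)$ embeds into $\Heis_k(\K)$ with distortion $1+\epsilon$ for some $k=O(\epsilon^{-2}\log^3n)$.
\end{theorem}

The same construction applies to the hyperbolic spaces themselves.

\begin{corollary}\label{rankone}
Let $\K\in\{\C,\H\}$ and $\epsilon\in(0,1)$. Every $n$-point subset of $X_1^\infty(\K)$ embeds into $X_1^k(\K)$ with distortion $1+\epsilon$ for some $k=O(\epsilon^{-2}\log^3n)$.
\end{corollary}

Comparing volumes of balls shows that $k\gtrsim\log n$ is necessary in Theorem \ref{heis}. We do not know whether $\log^3n$ can be replaced by $\log n$. We do know that a projection cannot prove the theorem, however the vertical coordinate is adjusted.

\begin{proposition}\label{linear}
For every $n$ and $D\geq1$ there is an $n$-point subset of $\Heis_\infty(\C)$ with the following property. If it embeds into $\Heis_k(\C)$ with distortion $D$ by a map $(x,t)\mapsto(Ax,\tau(x,t))$, where $A$ is $\R$-linear and $\tau$ is arbitrary, then $k\gtrsim(n/D^2)^{1/3}$.
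\end{proposition}

In higher rank, nonlinear maps do not help, even if the distortion is large.

\begin{theorem}\label{higher}
For $p\geq2$ and $D\geq1$ there is $c=c(p,D)>0$ such that, for every $n$, some $n$-point subset of $X_p^\infty(\R)$ embeds into $X_p^k(\H)$ with distortion $D$ only if $k\geq c\,n^{1/(24p)}$.
\end{theorem}

Since $X_p^k(\R)\subset X_p^k(\C)\subset X_p^k(\H)$ isometrically, this covers all three fields. Together with \cite{BM} and Corollary \ref{rankone}, it shows that $X_p^\infty(\K)$ admits dimension reduction to polylogarithmic dimension if and only if $p=1$.

We briefly describe the proofs. The obstacle to Theorem \ref{heis} is that the vertical coordinate records symplectic area. A closed polygon with $N$ unit sides may enclose area of order $N^2$, yet an embedding may change this area only by $O(N)$. A random projection has a small relative error, which is far too large for such polygons. We therefore write the error as the exterior derivative of a 1-form with Lipschitz coefficients, and cancel it using the graph of this form as additional coordinates. This use of a primitive is familiar from the theory of symplectic immersions \cite{PDR}; our task is to control its Lipschitz constant.

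The primitive is built one scale at a time from partitions of unity, in the spirit of \cite{LN}. As in measured descent \cite{KLMN}, the contributions of all scales add up to $O(\log n)$. Here this follows from a variant of the relation between information and mean square error in Gaussian noise \cite{GSV}.

For Theorem \ref{higher}, we find a configuration whose nearly isometric copies produce an invertible matrix of large size and small rank. To handle large distortion, we add finitely many points to each flat of the configuration so that every embedding is nearly a similarity there. This step adapts the rigidity argument of Fisher and Whyte \cite{FW}, which rests on work of Kleiner and Leeb \cite{KL}.

\subsection{Preliminaries}

We write $a\lesssim b$ or $a=O(b)$ for an inequality up to an absolute constant. We always assume $n\geq2$ and $k\geq1$. Give $\K^k$ the inner product $\langle x,x'\rangle=\sum\overline{x_i}x_i'$, and let $\K^\infty$ mean $\ell_2(\K)$. The form $\omega(x,x')=\im\langle x,x'\rangle$ is $\R$-bilinear and antisymmetric.

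For $\K\in\{\C,\H\}$, the group $\Heis_k(\K)$ is $\K^k\times\im\K$ with the product
\[
 (x,t)(x',t')=(x+x',\,t+t'+2\omega(x,x')).
\]
Its Kor\'anyi metric \cite{cygan} is given by
\begin{equation}\label{koranyi}
 d((x,t),(x',t'))^4=|x-x'|^4+|v|^2,\qquad v=t'-t-2\omega(x,x').
\end{equation}
The dilation $(x,t)\mapsto(\lambda x,\lambda^2t)$ multiplies distances by $\lambda$.

We use the following model of $X_p^k(\K)$; see \cite{duchesne} for details. Give $\K^p\oplus\K^k$ the Hermitian form $\langle a,a'\rangle-\langle x,x'\rangle$, and denote the standard bases of the two summands by $(f_r)$ and $(e_i)$. The points of $X_p^k(\K)$ are the positive definite subspaces of dimension $p$, with base point $o=\K^p$. Given two points $E,E'$, pair an orthonormal basis of $E$ with one of $E'$. The resulting matrix has singular values $\cosh\theta_1,\dots,\cosh\theta_p$, where $\theta_1\geq\dots\geq\theta_p\geq0$. We put $\theta(E,E')=(\theta_1,\dots,\theta_p)$ and $d(E,E')=|\theta(E,E')|$. This is a CAT(0) metric, and $U(p,k;\K)$ acts transitively and preserves $\theta$.

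For $p=1$ there are convenient coordinates. Write the form on $\K\oplus\K^k\oplus\K$ as $\overline ab'+\overline ba'-2\langle x,x'\rangle$. Each positive line is spanned by a unique vector $(1,x,|x|^2+h+t)$ with $(x,t)\in\Heis_k(\K)$ and $h>0$. Two such vectors have pairing $|x-x'|^2+h+h'+v$, with $v$ as in \eqref{koranyi}. Hence the distance $d$ between the corresponding points of $X_1^{k+1}(\K)$ satisfies
\begin{equation}\label{siegel}
 4hh'\sinh^2d=|x-x'|^4+2(h+h')|x-x'|^2+(h-h')^2+|v|^2.
\end{equation}

\section{Dimension reduction in the Heisenberg group}

\subsection{Upper bound}

Both positive results follow from a version of the Johnson--Lindenstrauss lemma that also preserves symplectic area.

\begin{proposition}\label{area}
Let $\K\in\{\C,\H\}$ and $\epsilon\in(0,1)$, and let $x_1,\dots,x_n\in\K^\infty$ be distinct. For some $k=O(\epsilon^{-2}\log^3n)$ there are $F_a\in\K^k$ and $\tau_a\in\im\K$ such that, for all $a,b$,
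\begin{align*}
 \big||F_a-F_b|^2-|x_a-x_b|^2\big|&\leq\epsilon|x_a-x_b|^2,\\
 \big|\omega(F_a,F_b)-\omega(x_a,x_b)-(\tau_b-\tau_a)\big|&\leq\epsilon|x_a-x_b|^2.
\end{align*}
\end{proposition}

For the next two lemmas, fix distinct points $y_1,\dots,y_n\in\R^M$. Let $\delta_1,\dots,\delta_n$ be the standard basis of $\R^n$. On the vectors of $\R^n$ whose coordinates sum to zero, we use the transportation norm
\[
 \|\nu\|=\inf\Big\{\sum_{a,b}|c_{ab}|\,|y_a-y_b|:\ \nu=\sum_{a,b}c_{ab}(\delta_a-\delta_b)\Big\}.
\]
If $\mu$ is a probability vector, then Jensen's inequality gives
\begin{equation}\label{jensen}
 \|\mu-\delta_a\|^2\leq\sum_b\mu_b|y_b-y_a|^2.
\end{equation}
Derivatives of maps from $\R^M$ into this space are measured in the operator norm. No constant below depends on $M$.

\begin{lemma}\label{partition}
There are smooth maps $\Phi_j$, $j\in\Z$, from $\R^M$ to the probability vectors in $\R^n$, and numbers $r_j(a)\geq0$, such that the following hold for every $a$.
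\begin{enumerate}
\item $\sum_jr_j(a)^2\lesssim\log n$.
\item If $|z-y_a|\leq2^{j+1}$ and $l\in\{0,1,2\}$, then
\[
 \|D^l(\Phi_j-\delta_a)(z)\|\lesssim r_j(a)\,2^{j(1-l)}.
\]
\item $\Phi_j(y_a)$ tends to $\delta_a$ as $j\to-\infty$, and to the uniform probability vector as $j\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda>0$, let $\mu_\lambda(z)$ be the probability vector whose $b$th coordinate is proportional to $\exp(-\lambda|z-y_b|^2/4)$. Let $g$ be a standard Gaussian vector in $\R^M$, and put
\[
 \Psi_\lambda(z)=\E\,\mu_\lambda(z+\lambda^{-1/2}g).
\]
Fix $a$, and write $w_b=y_b-y_a$ and $\mu=\mu_\lambda(y_a+\lambda^{-1/2}g)$. Then $\mu_b$ is proportional to $e^{H_b}$, where
\[
 H_b=\tfrac12\sqrt\lambda\,\langle g,w_b\rangle-\tfrac14\lambda|w_b|^2.
\]
Set
\[
 \overline w=\sum_b\mu_bw_b,\qquad m_2=\sum_b\mu_b|w_b|^2,\qquad \rho_\lambda(a)^2=\lambda\,\E m_2.
\]

Consider $\psi(\lambda)=\E\log\sum_be^{H_b}$. We have $\psi(0^+)=\log n$, and $\psi\geq0$ because $H_a=0$. Gaussian integration by parts gives
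\[
 \E\langle g,\overline w\rangle=\E\operatorname{div}_g\overline w=\tfrac12\sqrt\lambda\,\E\big[m_2-|\overline w|^2\big].
\]
Therefore
\[
 \psi'(\lambda)=\frac{\E\langle g,\overline w\rangle}{4\sqrt\lambda}-\frac{\E m_2}4\leq-\frac{\E m_2}8=-\frac{\rho_\lambda(a)^2}{8\lambda},
\]
and so
\begin{equation}\label{entropy}
 \int_0^\infty\rho_\lambda(a)^2\,\frac{d\lambda}\lambda\leq8\log n.
\end{equation}

Next let $L(u)=\exp(\langle g,u\rangle-|u|^2/2)$. Translating the Gaussian density, we get
\[
 \Psi_\lambda(y_a+w)-\delta_a=\E\big[(\mu-\delta_a)L(\sqrt\lambda\,w)\big].
\]
For unit vectors $e,e'$,
\[
 \partial_eL=\langle g-u,e\rangle L,\qquad
 \partial_e\partial_{e'}L=\big(\langle g-u,e\rangle\langle g-u,e'\rangle-\langle e,e'\rangle\big)L.
\]
When $|u|\leq4$, these random variables and $L$ itself have second moments bounded by an absolute constant. By \eqref{jensen}, $\E\|\mu-\delta_a\|^2\leq\rho_\lambda(a)^2/\lambda$. The Cauchy--Schwarz inequality now yields
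\begin{equation}\label{smooth}
 \|D^l(\Psi_\lambda-\delta_a)(y_a+w)\|\lesssim\rho_\lambda(a)\lambda^{(l-1)/2}
\end{equation}
for $|w|\leq4\lambda^{-1/2}$ and $l\leq2$.

Define $\Phi_j$ and $r_j(a)^2$ to be the averages of $\Psi_\lambda$ and $\rho_\lambda(a)^2$ over $\lambda\in[4^{-j},4^{1-j}]$, with respect to the probability measure $d\lambda/(\lambda\log4)$. Then (1) follows from \eqref{entropy}, and (2) follows from \eqref{smooth}. The first limit in (3) is a consequence of (1) and (2). The second follows by dominated convergence, since $H_b\to0$ as $\lambda\to0$.
\end{proof}

The next lemma is a discrete Poincar\'e lemma. It says that a bounded 2-form on $n$ points has a Lipschitz primitive, at the cost of one logarithm.

\begin{lemma}\label{primitive}
Let $\beta$ be an antisymmetric bilinear form on $\R^n$ with
\[
 |\beta(\delta_a-\delta_b,\delta_c-\delta_d)|\leq|y_a-y_b|\,|y_c-y_d|,\qquad\forall a,b,c,d.
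\]
Then there are $G_a\in\R^M$ and $\sigma_a\in\R$ such that, for all $a,b$,
\begin{align*}
 |G_a-G_b|&\lesssim(\log n)\,|y_a-y_b|,\\
 \big|\beta(\delta_a,\delta_b)-\langle G_a+G_b,y_b-y_a\rangle-(\sigma_b-\sigma_a)\big|&\lesssim(\log n)\,|y_a-y_b|^2.
\end{align*}
\end{lemma}

\begin{proof}
The hypothesis implies that $|\beta(\nu,\nu')|\leq\|\nu\|\|\nu'\|$ whenever $\nu$ and $\nu'$ have coordinate sum zero. Put
\[
 u_j=\Phi_j-\Phi_{j+1},\qquad v_j=\tfrac12(\Phi_j+\Phi_{j+1}),
\]
and define $\alpha_j:\R^M\to\R^M$ by
\[
 \langle\alpha_j(z),w\rangle=\beta\big(u_j(z),Dv_j(z)w\big).
\]
We abbreviate $u_j(y_a)$ to $u_j^a$, and likewise for $v_j$, $\alpha_j$ and $\Phi_j$. By bilinearity and antisymmetry,
\begin{multline}\label{telescope}
 \beta(\Phi_j^a,\Phi_j^b)-\beta(\Phi_{j+1}^a,\Phi_{j+1}^b)=\beta(u_j^a,v_j^b)+\beta(v_j^a,u_j^b)\\
 =\beta(u_j^a+u_j^b,v_j^b-v_j^a)+\beta(u_j^a,v_j^a)-\beta(u_j^b,v_j^b).
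\end{multline}

Fix $a\neq b$, and let $w=y_b-y_a$ and $\rho=|w|$. Set
\begin{align*}
 R_j&=r_j(a)^2+r_{j+1}(a)^2+r_j(b)^2+r_{j+1}(b)^2,\\
 E_j&=\beta(u_j^a+u_j^b,v_j^b-v_j^a)-\langle\alpha_j^a+\alpha_j^b,w\rangle.
\end{align*}
By Lemma \ref{partition}, $\sum_jR_j\lesssim\log n$. Moreover, at points within distance $2^j$ of $y_a$ or $y_b$,
\begin{equation}\label{uv}
 \|u_j\|\lesssim2^j\sqrt{R_j},\qquad\|Du_j\|+\|Dv_j\|\lesssim\sqrt{R_j},\qquad\|D^2v_j\|\lesssim2^{-j}\sqrt{R_j}.
\end{equation}

{\bf Case 1:} $2^j\geq\rho$.

The bounds \eqref{uv} hold on the whole segment from $y_a$ to $y_b$. By the product rule, $\|D\alpha_j\|\lesssim R_j$ there, so $|\alpha_j^a-\alpha_j^b|\lesssim R_j\rho$. We also have
\[
 E_j=\beta\big(u_j^a,v_j^b-v_j^a-Dv_j(y_a)w\big)+\beta\big(u_j^b,v_j^b-v_j^a-Dv_j(y_b)w\big).
\]
Taylor's theorem and \eqref{uv} give $|E_j|\lesssim R_j\rho^2$.

{\bf Case 2:} $2^j<\rho$.

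We use \eqref{uv} only at the endpoints, where it gives
\[
 |\alpha_j^a|+|\alpha_j^b|\lesssim2^jR_j\leq R_j\rho.
\]
Comparing $v_j^a$ with $\delta_a$ and $v_j^b$ with $\delta_b$ shows that $\|v_j^b-v_j^a\|\lesssim\rho+2^j\sqrt{R_j}$. Thus
\[
 |E_j|\lesssim2^j\sqrt{R_j}\big(\rho+2^j\sqrt{R_j}\big)+R_j\rho^2\lesssim2^j\rho+R_j\rho^2.
\]

Summing over both cases, we obtain
\begin{equation}\label{sums}
 \sum_j|\alpha_j^a-\alpha_j^b|\lesssim\rho\log n,\qquad\sum_j|E_j|\lesssim\rho^2\log n.
\end{equation}
By part (3) of Lemma \ref{partition}, the sum of the left side of \eqref{telescope} over $|j|\leq J$ tends to $\beta(\delta_a,\delta_b)$ as $J\to\infty$. Choose $J$ so that the difference is at most $|y_a-y_b|^2$ for every pair $a\neq b$, and define
\[
 G_a=\sum_{|j|\leq J}\alpha_j^a,\qquad\sigma_a=-\sum_{|j|\leq J}\beta(u_j^a,v_j^a).
\]
The conclusion follows from \eqref{telescope} and \eqref{sums}.
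\end{proof}

\begin{proof}[Proof of Proposition \ref{area}]
Let $\eta\in(0,1/2)$, to be chosen below. Split each difference $x_a-x_b$ into its real components along the standard basis of $\K$, and normalize the nonzero ones. Apply the Johnson--Lindenstrauss lemma to the $O(n^4)$ sums and differences of these unit vectors, and extend the resulting real linear map componentwise. By polarization, we get a linear map $A:\K^\infty\to\K^m$ with $m=O(\eta^{-2}\log n)$ such that
\begin{equation}\label{jl}
 |\langle Au,Au'\rangle-\langle u,u'\rangle|\leq\eta|u||u'|
\end{equation}
for all $u,u'\in\{x_a-x_b\}_{a,b}$. Let $y_a$ be $Ax_a$, regarded as a vector in $\R^M$, where $M=m\dim_\R\K$.

Let $e$ range over the standard imaginary units of $\K$. Denote by $B_e(u,u')$ the $e$-component of $\omega(Au,Au')-\omega(u,u')$. By \eqref{jl}, the form defined by $\beta(\delta_a,\delta_b)=B_e(x_a,x_b)/(2\eta)$ satisfies the hypothesis of Lemma \ref{primitive}. Multiplying the conclusion by $2\eta$, and writing $\kappa^2=\eta\log n$, we find $G_a^e\in\R^M$ and $\sigma_a^e\in\R$ with
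\begin{gather}
 |G_a^e-G_b^e|\lesssim\kappa^2|x_a-x_b|,\label{Glip}\\
 B_e(x_a,x_b)=\langle G_a^e+G_b^e,y_b-y_a\rangle+\sigma_b^e-\sigma_a^e+O(\kappa^2|x_a-x_b|^2).\label{Gprim}
\end{gather}
Define
\[
 z_a^e=\kappa y_a+\kappa^{-1}G_a^e\,e\in\K^M,\qquad F_a=\big(Ax_a,(z_a^e)_e\big).
\]
The number of coordinates of $F_a$ is at most $13m$. By \eqref{jl} and \eqref{Glip},
\begin{align*}
 |F_a-F_b|^2&=|y_a-y_b|^2+\sum_e\big(\kappa^2|y_a-y_b|^2+\kappa^{-2}|G_a^e-G_b^e|^2\big)\\
 &=(1+O(\kappa^2))|x_a-x_b|^2.
\end{align*}
On the other hand,
\begin{align*}
 \omega(z_a^e,z_b^e)&=\big(\langle y_a,G_b^e\rangle-\langle G_a^e,y_b\rangle\big)e\\
 &=\big(-\langle G_a^e+G_b^e,y_b-y_a\rangle+\langle G_b^e,y_b\rangle-\langle G_a^e,y_a\rangle\big)e.
\end{align*}
The first term here cancels the first term on the right side of \eqref{Gprim}. Hence, with $\tau_a=\sum_e(\sigma_a^e+\langle G_a^e,y_a\rangle)e$,
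\[
 \omega(F_a,F_b)-\omega(x_a,x_b)=\tau_b-\tau_a+O(\kappa^2|x_a-x_b|^2).
\]
It remains to take $\eta=c\epsilon/\log n$ for a small absolute constant $c$. Then $m=O(\epsilon^{-2}\log^3n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heis}]
Apply Proposition \ref{area} to the distinct horizontal components $x_a$ of the given points, and send $(x_a,t)$ to $(F_a,t+2\tau_a)$. For a pair with horizontal components $x_a,x_b$, the quantity $v$ in \eqref{koranyi} changes by at most $2\epsilon|x_a-x_b|^2$. The squared distance is the Euclidean norm of $(|x_a-x_b|^2,v)$, so it changes by a factor in $[1-3\epsilon,1+3\epsilon]$. Replacing $\epsilon$ by a small multiple of itself finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rankone}]
In the coordinates of \eqref{siegel}, send $(x_a,t,h)$ to $(F_a,t+2\tau_a,h)$. The quantity $2\sqrt{hh'}\sinh d$ is the Euclidean norm of
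\[
 \big(|x_a-x_b|^2,\ \sqrt{2(h+h')}\,|x_a-x_b|,\ h-h',\ v\big).
\]
This vector moves by at most $4\epsilon$ times its norm. So $\sinh d$ changes by a factor in $[1-4\epsilon,1+4\epsilon]$. The same is true of $d$, because $\operatorname{arcsinh}$ is concave and increasing on $[0,\infty)$ and vanishes at $0$. We again replace $\epsilon$ by a small multiple of itself.
\end{proof}

\subsection{Lower bound for linear maps}

In this subsection $\K=\C$. We identify $\im\C$ with $\R$ and write $\mathbf i=\sqrt{-1}$.

\begin{proof}[Proof of Proposition \ref{linear}]
Fix $m\geq1$ and let $N=\lfloor mD^2\rfloor+1$. For $i,j\leq m$, traverse the square with vertices $0$, $Ne_i$, $Ne_i+N\mathbf ie_j$, $N\mathbf ie_j$ in unit steps $x_0,x_1,\dots,x_{4N}$. Lift it by setting
\[
 t_0=0,\qquad t_{r+1}=t_r+2\omega(x_r,x_{r+1}).
\]
Consecutive points $(x_r,t_r)$ are at distance 1. The last point is $(0,4N^2)$ if $i=j$, and is $(0,0)$ otherwise. The union of these $m^2$ paths has at most $9m^3D^2$ points.

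Suppose that $(x,t)\mapsto(Ax,\tau(x,t))$ has distortion at most $D$ on this union. After a dilation we may take $s=1$ in \eqref{distortion}. Along each path, writing $\tau_r=\tau(x_r,t_r)$, we have
\[
 |\tau_{r+1}-\tau_r-2\omega(Ax_r,Ax_{r+1})|\leq D^2.
\]
Put $M_{ij}=\omega(Ae_i,A(\mathbf ie_j))$. Summing over $r$ gives
\[
 |\tau_{4N}-\tau_0-4N^2M_{ij}|\leq4ND^2.
\]
If $i\neq j$, the endpoints coincide, so $|M_{ij}|\leq D^2/N$. If $i=j$, their images have the same horizontal component and are at distance at least $2N$. Then $|\tau_{4N}-\tau_0|\geq4N^2$, so $|M_{ii}|\geq1-D^2/N$.

As $N>mD^2$, the matrix $(M_{ij})$ is strictly diagonally dominant and hence invertible. Its rank is at most $2k$, so $2k\geq m$. Take the largest $m$ with $9m^3D^2\leq n$ and add arbitrary points. If there is no such $m$, the claim is trivial.
\end{proof}

\section{Lower bounds for dimension in higher rank}

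Throughout this section $p\geq2$, and we write $X=X_p^\infty(\R)$ and $X'=X_p^\infty(\H)$. We start with a pattern of distances that forces large dimension.

\begin{lemma}\label{rank}
Let $k\geq p$, $m\geq2$ and $R\geq4\log m$. Suppose that $u_1,\dots,u_m,w_1,\dots,w_m\in X_p^k(\H)$ satisfy
\[
 d(u_i,w_i)\geq1.9R,\qquad d(u_i,w_j)\leq1.5R\quad(i\neq j).
\]
Then $m\leq C_pk^{12p}$, where $C_p$ depends only on $p$.
\end{lemma}

\begin{proof}
For each $i$, let $\theta^i=\theta(u_i,w_i)$. Round the coordinates of $3\sqrt p\,\theta^i/|\theta^i|$ down to integers. This produces a vector $\ell$ with $\ell_1\geq\dots\geq\ell_p\geq0$ and $\sum\ell_r\leq3p$. Rounding moves the vector by at most $\sqrt p$, so $|\ell|\geq1$ and the angle between $\ell$ and $\theta^i$ has sine at most $1/3$. Thus
\[
 \langle\ell,\theta^i\rangle\geq0.94\,|\ell||\theta^i|\geq1.78\,|\ell|R.
\]
There are at most $(3\sqrt p+1)^p$ possible vectors $\ell$. Fix one, and let $I$ be the set of indices that produce it. It suffices to bound $|I|$.

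Regard $g\in U(p,k;\H)$ as an operator on $V=\R^{4(p+k)}$, and let $\theta=\theta(o,go)$. By the Cartan decomposition, the singular values of $g$ are the numbers $e^{\pm\theta_r}$, each repeated four times, together with ones. Put $\ell_{p+1}=0$, and let $\pi$ be the representation on
\[
 \bigotimes_{r=1}^p\big(\Lambda^{4r}V\big)^{\otimes(\ell_r-\ell_{r+1})}.
\]
Then
\[
 \|\pi(g)\|=e^{4\langle\ell,\theta\rangle},\qquad\dim\pi\leq(\dim V)^{4\sum\ell_r}\leq(8k)^{12p}.
\]

Write $u_i=g_io$ and $w_i=h_io$. For $i\in I$, choose unit vectors $\xi_i,\zeta_i$ such that $\langle\xi_i,\pi(g_i^{-1}h_i)\zeta_i\rangle=\|\pi(g_i^{-1}h_i)\|$. The matrix
\[
 M_{ij}=\langle\xi_i,\pi(g_i^{-1}h_j)\zeta_j\rangle=\langle\pi(g_i^{-1})^*\xi_i,\pi(h_j)\zeta_j\rangle,\qquad i,j\in I,
\]
has rank at most $\dim\pi$. Its diagonal entries are at least $e^{4(1.78)|\ell|R}$, and its other entries have absolute value at most $e^{4(1.5)|\ell|R}$. The ratio of these bounds exceeds $m$, so the matrix is invertible. Hence $|I|\leq(8k)^{12p}$.
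\end{proof}

We will need the number $R$ to be large. The next lemma prevents an embedding from shrinking everything.

\begin{lemma}\label{scale}
For each $D\geq1$ there are a finite set $S_0\subset X$ and $s_0>0$ such that $s\geq s_0$ whenever $f:S_0\to X'$ satisfies \eqref{distortion}.
\end{lemma}

\begin{proof}
Any three points of $X'$ lie in a totally geodesic copy of $X_p^{2p}(\H)$. Therefore the inverse of the exponential map embeds each closed unit ball of $X'$ into a Hilbert space, with distortion bounded by some $C$ depending only on $p$.

The space $X$ contains a hyperbolic plane, and so contains all finite binary trees with uniformly bounded distortion. By Bourgain's theorem \cite{bourgain}, the Hilbert distortion of these trees is unbounded. Hence some finite $S_0\subset X$ has Hilbert distortion greater than $CD$. The set $f(S_0)$ must then have diameter greater than 1, which gives $s\geq(D\operatorname{diam}S_0)^{-1}$.
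\end{proof}

We next recall some terminology. The standard flat of $X$ is the isometric copy of $\R^p$ given by
\[
 v\longmapsto\operatorname{span}\{f_r\cosh v_r+e_r\sinh v_r:1\leq r\leq p\}.
\]
A \emph{flat} is an image of it under $O(p,\infty)$. Every geodesic lies in a flat. A \emph{wall} in $\R^p$ is a level set of one of the functionals $v_r$ or $v_r\pm v_{r'}$, $r\neq r'$. A \emph{chamber with tip $y$} is the closure of a component of the complement of the walls through $y$. For a wall $W$, let $Y_W$ be $\R^p$ with a half-space attached along $W$, equipped with the path metric. It is the product of $W$ with a tripod.

The standard flat lies in $X_p^{p+1}(\R)$, whose roots are, up to sign, the functionals just listed. So for each wall $W$ there is a totally geodesic product of $W$ with a hyperbolic plane, in which the flat is the product of $W$ with a geodesic. Draw a ray in the hyperbolic plane perpendicular to that geodesic. Three such rays are within a bounded additive error of a tripod. Applying this to the wall $TW$, we obtain for every $T>0$ a map $\iota_T:Y_W\to X$ with
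\begin{equation}\label{fin}
 d(\iota_Tz,\iota_Tz')=T\,d(z,z')+O(1).
\end{equation}
It sends $v\in\R^p$ to the point of the standard flat with coordinates $Tv$, whatever $W$ is.

Let $\Delta$ be an asymptotic cone of $X'$. Duchesne \cite{duchesne} proved that $\Delta$ is a Euclidean building of rank $p$ in the sense of \cite{KL}. Its apartments are limits of flats, and its Weyl group is the group of signed permutations. We use the following properties of such buildings from \cite{KL}.
\begin{itemize}
\item[(B1)] $\Delta$ is CAT(0). Its apartments are isometric copies of $\R^p$, with coordinates defined up to translations and signed permutations. In particular, they have walls and chambers.
\item[(B2)] Two chambers with the same tip $y$ lie, near $y$, in a common apartment. Near $y$ they therefore intersect in a common face.
\item[(B3)] If $Y\subset\Delta$ is a biLipschitz image of $\R^p$ and $y\in Y$, then near $y$ the set $Y$ coincides with a finite union of chambers with tip $y$ \cite[Corollary 6.2.3]{KL}.
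\end{itemize}

The proof of the following lemma is that of Fisher and Whyte \cite{FW}. We include it because our map is defined only on the spaces $Y_W$, and our target comes from an infinite dimensional space.

\begin{lemma}\label{similarity}
Let $f:\R^p\to\Delta$ be a biLipschitz embedding which, for every wall $W$, extends to a biLipschitz embedding of $Y_W$. Then $f$ multiplies all distances by a constant.
\end{lemma}

\begin{proof}
Put $Y=f(\R^p)$. Let $\Omega$ be the open set of points of $\R^p$ having a neighborhood that is mapped into an apartment. By invariance of domain, such a neighborhood is mapped onto a neighborhood in the apartment.

We first show that $\Omega$ is large. Near $y\in Y$, write $Y$ as a finite union of chambers as in (B2) and (B3). Let $z\in Y$ be a point near $y$ that lies on no face of codimension at least two. Either $z$ lies in just one of the chambers, or it lies in the interior of a codimension one face common to two of them. In the second case, the two chambers contain a neighborhood of $z$ in a common apartment. By invariance of domain this is also a neighborhood of $z$ in $Y$. In both cases $f^{-1}(z)\in\Omega$.

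It follows that $\R^p\setminus\Omega$ has zero $(p-1)$-dimensional Hausdorff measure. Thus for each $x\in\Omega$, the segment $[x,x']$ lies in $\Omega$ for almost every $x'$. In particular, $\Omega$ is connected.

Now let $x\in\Omega$ be a point at which $f$, viewed locally as a map into an apartment $\mathcal A$, is differentiable. The derivative is invertible. Let $W$ be a wall through $x$. The space $Y_W$ contains three copies of $\R^p$ whose intersection is $W$, one of them being the domain of $f$. Apply (B3) to their images and use (B2). We find that, near $f(x)$, the set $f(W)$ is a union of faces of chambers of $\mathcal A$ with tip $f(x)$. None of these faces is a whole chamber, because $W$ has empty interior. So $f(W)$ lies locally in the union of the walls of $\mathcal A$ through $f(x)$. Consequently $Df(x)$ permutes the walls through the origin.

Let $\Gamma$ be the group of linear maps of determinant $\pm1$ that permute these walls. If an element fixes every wall, then all the functionals $v_r$ and $v_r+v_{r'}$ are eigenvectors of its transpose, so it is $\pm I$. Hence $\Gamma$ is finite and preserves an inner product. Since $\Gamma$ contains the signed permutations, this inner product is a multiple of the standard one. We conclude that, almost everywhere on $\Omega$,
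\[
 Df(x)=\lambda(x)\gamma(x),\qquad\lambda(x)>0,\quad\gamma(x)\in\Gamma\subset O(p).
\]

Thus $f$ is locally a 1-quasiconformal homeomorphism on $\Omega$, and such maps are smooth (see \cite{IM}). As $\Gamma$ is finite, $\gamma$ is locally constant. Equality of mixed partial derivatives then forces $\lambda$ to be locally constant, since $p\geq2$. So $\lambda$ is constant on $\Omega$.

Segments in $\Omega$ are therefore mapped to local geodesics of speed $\lambda$, and these are geodesics because $\Delta$ is CAT(0). Hence $d(f(x),f(x'))=\lambda|x-x'|$ for a dense set of pairs, and by continuity for all pairs.
\end{proof}

Compactness turns this into a statement about finite sets. The important point is that their size does not depend on the scale.

\begin{lemma}\label{finite}
For $D\geq1$ and $\delta,s_0>0$ there is $Q$ with the following property. Let $x_1,x_2,x_3$ be points in a flat of $X$, forming a set of diameter $T\geq Q$. Then they belong to a set $S\subset X$ with $|S|\leq Q$ such that, whenever $f:S\to X'$ satisfies \eqref{distortion} with $s\geq s_0$, there is $\sigma>0$ with
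\begin{equation}\label{nearsim}
 |d(f(x_i),f(x_j))-\sigma\,d(x_i,x_j)|\leq\delta\sigma T,\qquad\forall i,j.
\end{equation}
\end{lemma}

\begin{proof}
After an isometry, we may assume that $x_i=\iota_Tv^i$ with $v^i\in\R^p$ and $|v^i|\leq1$. For a positive integer $q$, let $\mathcal W_q$ be the finite set of walls on which the defining functional takes a value in $q^{-1}\Z\cap[-q,q]$. In $\R^p$, and in each $Y_W$ with $W\in\mathcal W_q$, fix a finite $1/q$-net of the ball of radius $q$ about the origin. Let $Z_q$ be the union of these nets, and put
\[
 S_q=\iota_T(Z_q)\cup\{x_1,x_2,x_3\}.
\]
We claim that, for some $q$, this set works for all triples with $T\geq q$. We may then take $Q=\max\{q,|Z_q|+3\}$.

Suppose not. For each $q$ there is then a triple of diameter $T_q\geq q$, and a map $f_q$ on the corresponding set $S_q$ with scale $s_q\geq s_0$, for which no $\sigma$ satisfies \eqref{nearsim}. Fix a nonprincipal ultrafilter. Since $s_qT_q\to\infty$, the ultralimit $\Delta$ of the spaces $(X',d/(s_qT_q))$, based at the images of the first points of the triples, is an asymptotic cone of $X'$.

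Every wall $W$ is a limit of parallel walls $W_q\in\mathcal W_q$, and the nets in $Y_{W_q}$ converge to all of $Y_W$. By \eqref{fin}, the maps $f_q\circ\iota_{T_q}$ have a limit $f:Y_W\to\Delta$ satisfying
\[
 d(z,z')\leq d(f(z),f(z'))\leq D\,d(z,z').
\]
The restriction of $f$ to $\R^p$ does not depend on $W$, since it can be computed from the nets in $\R^p$. By Lemma \ref{similarity}, it multiplies distances by a constant $\lambda\geq1$. The rescaled triples converge to points of $\R^p$, and their images converge to the images of those points under $f$. Hence \eqref{nearsim} holds with $\sigma=\lambda s_q$ for some $q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Take $S_0$ and $s_0$ from Lemma \ref{scale}. Let $\delta>0$ be a small absolute constant, to be fixed below, and take $Q$ from Lemma \ref{finite}. Let $m\geq3$, and let $T$ be large in terms of $m,D,\delta,s_0$ and $Q$. For $1\leq i\leq m$, define points of $X$ by
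\begin{align*}
 a_i&=\operatorname{span}\{f_1\cosh T+e_i\sinh T,\ f_2,\ f_3,\dots,f_p\},\\
 b_i&=\operatorname{span}\{f_1,\ f_2\cosh T+e_i\sinh T,\ f_3,\dots,f_p\}.
\end{align*}
All of them are at distance $T$ from $o$. If $i\neq j$, then $o,a_i,b_j$ lie in a flat and $d(a_i,b_j)=\sqrt2\,T$.

For $a_i$ and $b_i$, the matrix of pairings is the direct sum of an identity matrix and
\[
 \begin{pmatrix}\cosh T&-\sinh^2T\\0&\cosh T\end{pmatrix}.
\]
This block has determinant $\cosh^2T$ and squared Hilbert--Schmidt norm $\cosh^4T+1$, so its singular values are $\cosh^2T$ and 1. Thus $\cosh d(a_i,b_i)=\cosh^2T$, and
\[
 2T-2\leq d(a_i,b_i)\leq2T.
\]
Let $c_i$ be the midpoint of $a_i$ and $b_i$. The CAT(0) inequality gives
\begin{equation}\label{midpoint}
 d(o,c_i)^2\leq T^2-\tfrac14d(a_i,b_i)^2\leq2T.
\end{equation}

Apply Lemma \ref{finite} to the triples $(o,a_i,b_j)$ with $i\neq j$, and to the triples $(a_i,c_i,b_i)$. Let $S$ be the union of $S_0$ and the resulting $m^2$ sets. Then
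\[
 |S|\leq|S_0|+Qm^2.
\]
Suppose that $f:S\to X_p^k(\H)\subset X'$ satisfies \eqref{distortion}, where we may assume $k\geq p$. By Lemma \ref{scale}, $s\geq s_0$, so \eqref{nearsim} applies to every triple. Put
\[
 A_i=d(f(o),f(a_i)),\qquad B_j=d(f(o),f(b_j)),\qquad R=A_1.
\]
Note that $R\geq sT\geq s_0T$. For $i\neq j$, \eqref{nearsim} yields
\[
 B_j=(1+O(\delta))A_i,\qquad d(f(a_i),f(b_j))=(\sqrt2+O(\delta))A_i.
\]
As $m\geq3$, any two of the numbers $A_i,B_j$ are linked by at most three of the relations on the left. So they all equal $(1+O(\delta))R$, and
\begin{equation}\label{offdiag}
 d(f(a_i),f(b_j))\leq(\sqrt2+O(\delta))R,\qquad i\neq j.
\end{equation}

By \eqref{midpoint}, once $T$ is large,
\[
 d(f(o),f(c_i))\leq Ds\sqrt{2T}\leq D\sqrt{2/T}\,R\leq\delta R.
\]
Applying \eqref{nearsim} to $(a_i,c_i,b_i)$, we get
\begin{align}
 d(f(a_i),f(b_i))&\geq(2-O(\delta))\,d(f(a_i),f(c_i))\notag\\
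 &\geq(2-O(\delta))(A_i-\delta R)\geq(2-O(\delta))R.\label{diag}
\end{align}
Fix $\delta$ so that the bounds in \eqref{offdiag} and \eqref{diag} are at most $1.5R$ and at least $1.9R$, respectively. Take $T$ large enough that $s_0T\geq4\log m$. Lemma \ref{rank} now gives $m\leq C_pk^{12p}$.

Given $n$, choose the largest $m$ with $|S_0|+Qm^2\leq n$, and add arbitrary points to $S$ until it has $n$ elements. Since $S_0$ and $Q$ depend only on $p$ and $D$, we obtain $k\geq c\,n^{1/(24p)}$. The finitely many $n$ for which no $m\geq3$ is available are covered by decreasing $c$.
\end{proof}

\end{document}
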